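# A Short Proof of the Sharp Decay Estimate for Positive Waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a genuinely nonlinear hyperbolic system, Bressan and Yang bounded the positive waves of a small BV solution by a solution of Burgers' equation with an impulsive source. We give a simpler proof of their theorem. It rests on one Lyapunov functional, which measures the amount of waves in excess of a critical density, and it uses no characteristics of the system.

## 1 - Introduction

Let
$$u_t+f(u)_x=0\tag{1.1}$$
be a strictly hyperbolic $n\times n$ system with smooth flux and genuinely nonlinear fields. The eigenvalues of $Df(u)$ are $\lambda_1(u)<\dots<\lambda_n(u)$, and its eigenvectors are normalized by $\nabla\lambda_j\cdot r_j=1$ and $l_j\cdot r_k=\delta_{jk}$. All $\mathbb R^n$-valued functions below are right continuous in $x$, stay near a fixed state, and have small total variation. As in [BY], a solution of (1.1) is the entropy weak solution obtained as a limit of front tracking approximations. Constants, including those in $O(1)$, depend only on the system. We write $|A|=\mathcal L(A)$ for Lebesgue measure.

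If the solution of the Riemann problem with data $a,b$ passes through the states $a=\omega_0,\dots,\omega_n=b$, its $j$-wave has size
$$\sigma_j(a,b)\doteq\lambda_j(\omega_j)-\lambda_j(\omega_{j-1}).\tag{1.2}$$
The measure $\mu^j=\mu^{j+}-\mu^{j-}$ of $j$-waves in a function $v$ equals $l_j(v)\cdot Dv$ on the set where $v$ is continuous. At each jump it has an atom of size $\sigma_j(v(x-),v(x))$. The interaction potential is
$$Q(v)\doteq\sum_{j<k}\big(|\mu^k|\otimes|\mu^j|\big)\{(x,y);\,x<y\}+\sum_j\big(\mu^{j-}\otimes|\mu^j|\big)\{(x,y);\,x\ne y\}.\tag{1.3}$$
For a solution $u$, we denote by $\mu^j_t$ the wave measures of $u(t)$. The function $Q(t)\doteq Q(u(t))$ is nonincreasing. We fix one family $i$ throughout.

**Definition 1.** *For positive Radon measures on $\mathbb R$, the relation $\mu\preceq\mu'$ means that*
$$\sup_{|A|\le s}\mu(A)\le\sup_{|B|\le s}\mu'(B)\qquad\text{for all }s>0.$$

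**Theorem 1** (Bressan and Yang [BY]). *There is a constant $\kappa$ with the following property. Given a small BV solution $u$ of (1.1), define $w$ by*
$$w_t+(w^2/2)_x=-\kappa\,\mathrm{sgn}(x)\,\frac{d}{dt}Q(t),\qquad w(0,x)=\mathrm{sgn}(x)\sup_{|A|<2|x|}\frac{\mu_0^{i+}(A)}2.\tag{1.4}$$
*Then $\mu_t^{i+}\preceq D_xw(t)$ at all times $t\ge0$.*

Decay estimates for positive waves go back to Oleinik [O] for scalar equations and to Glimm and Lax [GL] for systems. Theorem 1 sharpens the estimate of Bressan and Colombo [BC], and was extended to balance laws in [CT]. The proof in [BY] starts from special piecewise smooth data and cuts the solution into strips bounded by characteristics. In each strip it sorts the rarefaction fronts by the amount of interaction they undergo and estimates the gaps between them. General data are then reached through a semicontinuity theorem for the ordering $\preceq$.

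We study instead one scalar quantity, the *excess* of a finite signed measure $\mu$ over the density $1/\theta$:
$$E_\theta(\mu)\doteq(\theta\mu-\mathcal L)^+(\mathbb R)=\sup_{A\ \mathrm{Borel}}\big\{\theta\mu^+(A)-|A|\big\},\qquad\theta\ge0.\tag{1.5}$$
To motivate this choice, take a smooth solution and put $z_j=l_j\cdot u_x$ and $g=\theta z_i-1$, with $\dot\theta=1$. Then
$$g_t+(\lambda_ig)_x=O(1)\sum_{j\ne i}|z_j|+O(1)\,\theta\sum_{j\ne k}|z_jz_k|.$$
The first sum is linear in the waves. But where $g>0$ we have $|z_j|\le\theta|z_iz_j|$, so $\int g^+dx$ can grow only through interactions. Section 3 proves this for BV solutions, and Section 4 deduces Theorem 1 by a Legendre transform. The only results on systems that we use are Glimm's interaction estimate and the basic properties of front tracking, both stated below.

Several of our devices are borrowed. The duality between rearrangements and quantities like (1.5) is classical [HLP]. Lemma 2 adapts the merging of jumps in [BaB] and [B, Lemma 10.2], in the simplified form due to Colombo and Guerra [CG]. The functional (2.1) is an upward truncated variation in the sense of [Lo], and (3.3) is a one-dimensional density estimate of the kind familiar for minimal surfaces. A smoothed transversal potential and the parametrization of $w$ by its levels both appear in [BY2].

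## 2 - Sampling and lower semicontinuity

The excess of an atomic measure does not see the distances between its atoms. For step functions we therefore use the penalized excess
$$E^\eta_\theta(\mu)\doteq\sup_A\Big\{\theta\big(\mu(A)-\eta N(A)\big)-|A|\Big\},\qquad\eta>0.\tag{2.1}$$
Here $A$ ranges over finite unions of compact intervals, and $N(A)$ is the number of components of $A$. Single points and the empty set are allowed. Both (1.5) and (2.1) are Lipschitz in $\theta$, with constant $|\mu|(\mathbb R)$. They are also Lipschitz in $\mu$ for the total variation norm, with constant $\theta$.

A *grid* $\pi=\{y_0<\dots<y_M\}$ has cells $I_h=\,]y_{h-1},y_h]$. We say that grids *become fine* if their mesh tends to zero, $y_0\to-\infty$ and $y_M\to+\infty$. Let $v^\pi$ be the step function that agrees with $v$ on $\pi$ and jumps only at $y_1,\dots,y_M$. Its $j$-wave at $y_h$ has size $s^j_h\doteq\sigma_j(v(y_{h-1}),v(y_h))$. Put
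$$G^\pi_\theta(v)\doteq\sum_h\big(\theta s^i_h-|I_h|\big)^+.$$

**Lemma 1.** *As the grids become fine, $G^\pi_\theta(v)\to E_\theta(\mu^i)$ and $Q(v^\pi)\to Q(v)$.*

**Proof.** Since $\sigma_j$ is $C^1$, we can write $\sigma_j(a,b)=L_j(a,b)\cdot(b-a)$, with $L_j$ continuous and $L_j(a,a)=l_j(a)$. Thus
$$\mu^j=L_j(v(x-),v(x))\cdot Dv,\qquad s_h^j=\int_{I_h}L_j(v(y_{h-1}),v(y_h))\cdot Dv.$$
For the cell containing a given $x$, we have $v(y_{h-1})\to v(x-)$ and $v(y_h)\to v(x)$. By dominated convergence,
$$\sum_h|s^j_h-\mu^j(I_h)|\to0.\tag{2.2}$$

Now let $\zeta$ be $\theta\mu^i-\mathcal L$ or $\pm\mu^j$. If $K$ is compact and $U$ is the union of the cells meeting $K$, then $\zeta(U)\to\zeta(K)$ and $\zeta(U)\le\sum_h\zeta(I_h)^+\le\zeta^+(\mathbb R)$. Taking the supremum over $K$ gives
$$\sum_h\zeta(I_h)^+\to\zeta^+(\mathbb R).$$
By (2.2), the choice $\zeta=\theta\mu^i-\mathcal L$ proves the first assertion.

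Since $\mu^j(I_h)^\pm\le\mu^{j\pm}(I_h)$, the choice $\zeta=\pm\mu^j$ gives $\sum_h|(s^j_h)^\pm-\mu^{j\pm}(I_h)|\to0$. Hence $Q(v^\pi)$ differs by $o(1)$ from the contribution to (1.3) of the pairs $x,y$ lying in two distinct cells. Every pair $x\neq y$ eventually does so, and the second assertion follows by dominated convergence. $\square$

**Lemma 2.** *There is a constant $C_1$ with the following property. Let $v_\nu$ be step functions with uniformly small total variation and wave measures $\mu^j_\nu$. Assume that $v_\nu\to v$ in $L^1_{\rm loc}$ and $\eta_\nu\to0$. Then, for $\theta\ge0$ and $K\ge C_1$,*
$$E_\theta(\mu^i)+K\theta\,Q(v)\le\liminf_{\nu\to\infty}\Big\{E_\theta^{\eta_\nu}(\mu^i_\nu)+K\theta\,Q(v_\nu)\Big\}.$$

**Proof. 1.** Take two adjacent jumps $(a,b)$ and $(b,c)$ of a step function, and let $d$ be the contribution of this pair to $Q$. Glimm's interaction estimate [G] states that
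$$\sigma_j(a,c)=\sigma_j(a,b)+\sigma_j(b,c)+O(1)\,d,\qquad j=1,\dots,n.\tag{2.3}$$
Merge the two jumps into the single jump $(a,c)$. This does not increase the total variation, and it removes the term $d$ from $Q$. Positive and negative parts are subadditive, so by (2.3) the other terms of $Q$ grow in total by at most $O(1)\,d$ times the total variation. Hence $Q$ drops by at least $d/2$.

**2.** Pass to a subsequence that realizes the lower limit and converges almost everywhere. Fix a grid $\pi$ made of points of convergence. We obtain $v_\nu^\pi$ from $v_\nu$ by discarding the jumps outside $]y_0,y_M]$, merging those in each cell $I_h$ two at a time, and moving the resulting jump to $y_h$. Discarding and moving jumps do not increase $Q$. So Step 1 gives a constant $C_1$ such that
$$\sum_h\big|\sigma_i(v_\nu(y_{h-1}),v_\nu(y_h))-\mu^i_\nu(I_h)\big|\le C_1\big[Q(v_\nu)-Q(v_\nu^\pi)\big].\tag{2.4}$$
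In each cell with $\theta\mu_\nu^i(I_h)>|I_h|$, take the convex hull of the jump points of $v_\nu$. Testing (2.1) with the union of these intervals and using (2.4), we find
$$G_\theta^\pi(v_\nu)+K\theta\,Q(v_\nu^\pi)\le E_\theta^{\eta_\nu}(\mu_\nu^i)+K\theta\,Q(v_\nu)+M\theta\eta_\nu.$$
The left side is a continuous function of the finitely many values $v_\nu(y_h)$. Let $\nu\to\infty$, then let the grid become fine and apply Lemma 1. $\square$

## 3 - An estimate for the excess

**Lemma 3.** *If the constant $\kappa$ is large enough, every small BV solution satisfies*
$$E_{\theta+h}(\mu^i_{s+h})\le E_\theta(\mu^i_s)+2\kappa\,(\theta+h)\big[Q(s)-Q(s+h)\big]\tag{3.1}$$
*for all $s,\theta\ge0$ and $h>0$.*

We first recall the properties of front tracking [B, Chapter 7 and Theorem 8.1]. Given a step function as initial data and a small $\varepsilon>0$, the algorithm produces a piecewise constant function $u_\varepsilon$ with finitely many straight fronts $x_\alpha(t)$. Each front has a family $k_\alpha\in\{1,\dots,n+1\}$ and a size $\sigma_\alpha$. If $k_\alpha\le n$, it is a shock ($\sigma_\alpha<0$) or a rarefaction ($\sigma_\alpha>0$), with size given by (1.2). Fronts of the family $n+1$ are called non-physical, and their size is the norm of the jump.

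* **(F1)** The sum $\sum|\sigma_\alpha|$ is at most a constant times the initial total variation. In particular, we may assume it is less than $1$. The non-physical fronts have total size at most $\varepsilon$.

* **(F2)** If $k_\alpha<k_\beta$, then $\dot x_\beta-\dot x_\alpha\ge c_0>0$. A rarefaction front satisfies $\sigma_\alpha\le\varepsilon$ and $|\dot x_\alpha-\lambda_{k_\alpha}(u_\varepsilon(x_\alpha+))|\le\varepsilon$.

* **(F3)** The fronts leaving an initial jump $(a,b)$ are physical, and the sizes of the $j$-fronts among them add up to $\sigma_j(a,b)$. At each collision time exactly two fronts meet. Either their families differ or one of them is a shock. If their sizes are $\sigma',\sigma''$, the sum of the sizes in each family changes by $O(1)|\sigma'\sigma''|$. Whenever several fronts of one family leave the same point, they are all rarefactions.

* **(F4)** If $\varepsilon\to0$ and the data converge to $u(0)$ in $L^1_{\rm loc}$, with uniformly small total variation, then $u_\varepsilon(t)\to u(t)$ in $L^1_{\rm loc}$, uniformly for bounded $t$. The limit solutions form a semigroup.

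Let $m^k_t$ be the measure with an atom $\sigma_\alpha$ at each $k$-front $x_\alpha(t)$. Define $Q_\varepsilon(t)$ by (1.3), using these $n+1$ measures. We write $\Delta$ for the jump of a quantity at a collision time. By (F1) and (F3), the computation in Step 1 of Lemma 2 gives
$$\Delta Q_\varepsilon\le-\tfrac12|\sigma'\sigma''|.\tag{3.2}$$

**Proof of Lemma 3.** By the semigroup property we may take $s=0$. Call $\theta_0$ the value of $\theta$ in (3.1). By continuity we may assume $\theta_0>0$. For $t\in[0,h]$, set
$$\theta=\theta(t)\doteq\theta_0+t,\qquad\Theta\doteq\theta_0+h,\qquad\eta\doteq3\varepsilon,\qquad\rho\doteq2\Theta\eta.$$
Choose grids $\pi$ of mesh at most $\theta_0\eta$ that become fine as $\varepsilon\to0$, and let $u_\varepsilon$ have initial data $u(0)^\pi$. We write $m_t=m^i_t$ and estimate the growth of
$$F(t)\doteq E^\eta_{\theta(t)}(m_t).$$

**1. Optimal sets.** In (2.1), we lose nothing by shrinking each component of $A$ to the convex hull of its positive atoms, or by deleting it if it has none. So the supremum defining $F(t)$ is attained at one of the finitely many sets whose components have $i$-rarefaction fronts as endpoints. We claim that such an optimal set $A$ satisfies
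$$m_t^+\big([x-\rho,x+\rho]\big)\ge\eta\qquad\text{for all }x\in A.\tag{3.3}$$

Let $I$ be the component containing $x$. Deleting $I$ cannot improve $A$, so $m_t(I)\ge\eta$. This proves (3.3) if $|I|\le\rho$. Otherwise $I\cap[x-\rho,x+\rho]$ contains an open interval $J$ of length $\rho$. Deleting $J$ adds one component and cannot improve $A$. Hence
$$\theta\big(m_t(J)+\eta\big)\ge\rho\ge2\theta\eta,$$
and (3.3) follows again.

**2. Growth between collisions.** Between two collision times, $F$ is the maximum of finitely many affine functions of $t$. Except at finitely many times, we therefore have
$$\dot F=\sum_{[a,b]}\Big\{m_t([a,b])-\eta-(\dot b-\dot a)\Big\},$$
where $[a,b]$ runs over the components of an optimal set $A$. Since $a$ and $b$ are rarefaction fronts, (F2) and (1.2) give
$$\dot b-\dot a\ge\lambda_i(u_\varepsilon(b+))-\lambda_i(u_\varepsilon(a-))-3\varepsilon=m_t([a,b])-\eta+O(1)\sum_{k_\beta\ne i,\ x_\beta\in[a,b]}|\sigma_\beta|.$$
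Thus $\dot F\le O(1)\,W$, where $W$ is the sum of $|\sigma_\beta|$ over the fronts in $A$ with $k_\beta\ne i$. Define
$$S(t)\doteq\sum_{k_\alpha<k_\beta,\ |x_\alpha-x_\beta|\le\rho}|\sigma_\alpha\sigma_\beta|.$$
Applying (3.3) at each front counted in $W$, we get $\eta W\le S$. Since also $W\le1$, it follows that $(\eta+S)W\le2S$. Hence, for some constant $C_2$,
$$\dot F\le C_2\,\frac{S}{\eta+S}.\tag{3.4}$$

**3. Collisions and the initial time.** Let $m_{t\pm}$ be the one-sided weak limits of the measures $m_{t'}$ at time $t$. We claim that
$$F(t-)\ge E^\eta_\theta(m_{t-}),\qquad F(t+)\le E^\eta_\theta(m_{t+}).\tag{3.5}$$
For the first inequality, take any admissible set $A$ and test $F(t')$ with its closed $r$-neighborhood. Let $t'\uparrow t$, and then $r\to0$.

For the second, note that for $t'$ slightly larger than $t$ there is an optimal set $A(t')$ whose endpoints lie on fixed rarefaction fronts. Its limit $A$ as $t'\downarrow t$ satisfies $N(A)\le N(A(t'))$ and $|A|=\lim|A(t')|$. Every $i$-front in $A(t')$ starts in $A$. Any other $i$-front starting in $A$ leaves the same point as an endpoint of $A(t')$, so it has positive size by (F3). Hence $m_{t+}(A)\ge m_{t'}(A(t'))$, which proves (3.5).

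At a collision, $|m_{t+}-m_{t-}|(\mathbb R)=O(1)|\sigma'\sigma''|$. By (3.5) and (3.2),
$$\Delta F\le O(1)\,\Theta\,|\Delta Q_\varepsilon|.\tag{3.6}$$
At $t=0$, the measure $m_{0+}$ has atoms $s^i_\ell$ at the grid points $y_\ell$. Since the mesh is at most $\theta_0\eta$, a component $[y_j,y_k]$ contributes at most $\sum_{\ell=j}^k(\theta_0s_\ell^i-|I_\ell|)$ to (2.1). So the second inequality in (3.5) gives
$$F(0+)\le G^\pi_{\theta_0}(u(0)).\tag{3.7}$$

**4. A small correction.** It remains to absorb the right side of (3.4). In $Q_\varepsilon$, a pair of fronts with $k_\alpha<k_\beta$ has weight $1$ if $x_\alpha>x_\beta$, and weight $0$ otherwise. Define $\widetilde Q$ by replacing this weight with $\phi(x_\alpha-x_\beta)$. Here $\phi=0$ on $]-\infty,-\rho]$, $\phi=1$ on $[\rho,\infty[$, and $\phi$ is affine on $[-\rho,\rho]$. Put $R\doteq\widetilde Q-Q_\varepsilon$. Since $Q_\varepsilon$ is constant between collisions, the definitions and (F2) give
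$$|R|\le S\le1,\qquad\dot R\le-\frac{c_0}{2\rho}\,S\quad\text{for a.e. }t.$$

At a collision, the total positive and negative sizes of each family at the collision point increase by at most $O(1)|\sigma'\sigma''|$. The weight $\phi$ is continuous, and pairs of outgoing fronts of one family contribute nothing. Hence $\Delta\widetilde Q\le O(1)|\sigma'\sigma''|$, and so $\Delta R\le O(1)|\Delta Q_\varepsilon|$ by (3.2).

The quantity $R$ need not tend to zero with $\varepsilon$, so we compose it with
$$\Psi(r)\doteq\eta\,\mathrm{sgn}(r)\ln\Big(1+\frac{|r|}\eta\Big),\qquad\Psi'(r)=\frac\eta{\eta+|r|}\in\,]0,1].$$
Since $|R|\le S$ and $\rho=2\Theta\eta$, we obtain
$$\frac d{dt}\Psi(R)\le-\frac{c_0}{4\Theta}\,\frac S{\eta+S},\qquad\Delta\Psi(R)\le O(1)|\Delta Q_\varepsilon|.\tag{3.8}$$
Moreover, $|\Psi(R)|\le\eta\ln(1+1/\eta)$, which tends to zero with $\varepsilon$.

**5. Conclusion.** By (3.2), (3.4), (3.6) and (3.8), the functional
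$$F(t)+\frac{4C_2}{c_0}\,\Theta\,\Psi(R(t))+2\kappa\,\Theta\,Q_\varepsilon(t)$$
is nonincreasing on $]0,h[$, provided that $\kappa$ exceeds a constant depending only on the system. We also require $2\kappa\ge C_1$.

Choose $\tau_\varepsilon\in\,]h-\varepsilon,h[$ that is not a collision time. By (F3), $Q_\varepsilon(0+)=Q(u(0)^\pi)$. Hence (3.7) and Lemma 1 give, as $\varepsilon\to0$,
$$F(\tau_\varepsilon)+2\kappa\Theta\,Q_\varepsilon(\tau_\varepsilon)\le E_{\theta_0}(\mu^i_0)+2\kappa\Theta\,Q(0)+o(1).$$
The wave measures $\mu^j_\varepsilon$ of the step function $u_\varepsilon(\tau_\varepsilon)$ differ from $m^j_{\tau_\varepsilon}$ only at the non-physical fronts. By (F1), the left side therefore equals
$$E^\eta_\Theta(\mu^i_\varepsilon)+2\kappa\Theta\,Q(u_\varepsilon(\tau_\varepsilon))+o(1).$$
Since $u_\varepsilon(\tau_\varepsilon)\to u(h)$ by (F4), Lemma 2 yields (3.1). $\square$

## 4 - Proof of Theorem 1

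**1.** We first compute $w$. Take $\kappa$ as in Lemma 3 and fix $t\ge0$. As in [BY], the solution of (1.4) is the limit of the following approximations. Given a partition $0=t_0<\dots<t_N=t$, one solves Burgers' equation on each interval $[t_{k-1},t_k[$, and adds $\kappa[Q(t_{k-1})-Q(t_k)]\,\mathrm{sgn}(x)$ at time $t_k$.

All these profiles are odd and nondecreasing. Such a profile $w$ is determined by its inverse
$$X(p)\doteq\big|\{x>0;\ w(x)<p\}\big|\in[0,\infty],\qquad p\in\mathbb R.$$
Solving Burgers' equation for a time $h$ turns $X(p)$ into $X(p)+hp^+$. Adding $q\,\mathrm{sgn}(x)$, with $q\geq 0$, turns it into $X(p-q)$. For a given level $p$, set
$$p(s)\doteq p-\kappa\big[Q(s)-Q(t)\big],\qquad0\le s\le t,$$
and let $X_0$ be the inverse of $w_0\doteq w(0,\cdot)$. The approximation at time $t$ then has inverse
$$X_0(p(0))+\sum_k(t_k-t_{k-1})\,p(t_{k-1})^+.$$
Since $Q$ is monotone, these Riemann sums converge uniformly in $p$ as the mesh tends to zero. So the approximations converge, and $w(t,\cdot)$ has inverse
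$$X_t(p)=X_0(p(0))+\int_0^tp(s)^+\,ds.\tag{4.1}$$

**2.** Fix $x>0$ and a Borel set $A$ with $|A|\le2x$. Choose the level $p\doteq\mu^{i+}_t(A)/2$, and define
$$Y(s)\doteq\sup_{\theta\ge0}\Big\{\theta\,p(s)-\tfrac12E_\theta(\mu^i_s)\Big\}\ge0.$$
By (1.5), $Y(t)\le x$. For $0\le s<s+h\le t$, the estimate (3.1) can be written as
$$(\theta+h)\,p(s+h)-\tfrac12E_{\theta+h}(\mu^i_{s+h})\ \ge\ \theta\,p(s)-\tfrac12E_\theta(\mu^i_s)+h\,p(s).$$
Hence $Y(s+h)\ge Y(s)+h\,p(s)$. If $p(s)\le0$, then $Y(s)=0\le Y(s+h)$. In either case,
$$Y(s+h)\ge Y(s)+h\,p(s)^+.$$
Summing over partitions of $[0,t]$ whose mesh tends to zero, we find
$$x\ge Y(0)+\int_0^tp(s)^+\,ds.\tag{4.2}$$

**3.** We show that $Y(0)\ge X_0(p(0))$. By (1.4), $\mu_0^{i+}(B)\le2w_0(y)$ whenever $|B|<2y$. Therefore
$$\tfrac12E_\theta(\mu_0^i)\le\sup_{y>0}\{\theta w_0(y)-y\}.\tag{4.3}$$
The function $w_0$ is concave and nondecreasing for $y>0$. Indeed, $2w_0(y)$ is the singular mass of $\mu_0^{i+}$ plus the integral over $[0,2y]$ of the decreasing rearrangement of its density.

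Let $0<\xi<X_0(p(0))$, so that $w_0(\xi)<p(0)$. By concavity, some line through $(\xi,p(0))$ with positive slope $1/\theta$ lies above $w_0$ on $]0,\infty[$. One can take $1/\theta=w_0'(\xi+)+[p(0)-w_0(\xi)]/\xi$. For this $\theta$, the right side of (4.3) is at most $\theta p(0)-\xi$. Hence $Y(0)\ge\xi$, and the claim follows.

**4.** By (4.1), (4.2) and Step 3, we have $X_t(p)\le x$. This means that $w(t,x+)\ge p$, and so
$$\mu_t^{i+}(A)=2p\le2w(t,x+)=D_xw(t)\big([-x,x]\big).$$
This holds for every $x>0$ and every Borel set $A$ with $|A|\le2x$. Therefore $\mu_t^{i+}\preceq D_xw(t)$. $\square$
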